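\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\begin{center}
{\Large{\bf Short proofs of two theorems on vectors\\[2pt] of Gaussian quadratic forms}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

{\small
\noindent{\bf Abstract}:
Bogachev, Kosov, Nourdin and Poly proved two theorems on random vectors in the
second Wiener chaos. If such a vector has no density, then a nontrivial linear
combination of its components has small rank. Every limit in law of such vectors is
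the sum of a vector of the same kind and an independent Gaussian vector.
We give short elementary proofs of both theorems. In dimension $k\ge2$, the first proof
lowers the bound on the rank from $k-1$ to $k-2$. The second proof rests on
diagonalizing a single operator and uses no central limit theorem.
}

\section{Introduction and main results}

Several Gaussian quadratic forms cannot in general be diagonalized in a common
basis, which makes their joint law harder to study than the law of one form.
This note gives elementary proofs of the two main theorems of Bogachev, Kosov,
Nourdin and Poly \cite{BKNP} on such joint laws.

Fix $k\ge1$. Consider jointly Gaussian variables $g_{i,j}$, $1\le i\le k$, $j\ge1$,
such that each row $g_{i,1},g_{i,2},\ldots$ consists of independent $N(0,1)$ variables.
We deal with the vectors $F=(F_1,\ldots,F_k)$ given by
\begin{equation}\label{F}
F_i=\sum_{j=1}^\infty\lambda_{i,j}(g_{i,j}^2-1),
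\qquad \lambda_{i,j}\in\R,\quad \sum_{j=1}^\infty\lambda_{i,j}^2<\infty .
\end{equation}
The first result is \cite[Theorem~1.1]{BKNP}, with the last sentence added.

\begin{theorem}\label{main1}
Suppose that a vector $F$ of the form {\rm(\ref{F})} has no density with respect to
Lebesgue measure. Then one can find a nonzero $a\in\R^k$, real numbers
$b_1,\ldots,b_{k-1}$ and independent $N(0,1)$ variables $\eta_1,\ldots,\eta_{k-1}$ for which
$$
\sum_{i=1}^k a_iF_i=\sum_{j=1}^{k-1}b_j(\eta_j^2-1)\quad\mbox{almost surely.}
$$
If $k\ge2$, one can moreover take $b_{k-1}=0$.
\end{theorem}

For $k=2$ the added sentence says that $F_1$ and $F_2$ are linearly dependent, a result
of Nourdin, Nualart and Poly \cite{NNP}. The number $k-2$ of squares is optimal at
least for $k=2,3,4,6,10$ (see Example~\ref{sharp}).

The proof in \cite{BKNP} uses the Malliavin criterion for absolute continuity,
measurable linear operators, zero-one laws and induction on $k$. We use instead the
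implicit function theorem in $\R^m$ and a few lines of linear algebra. The linear algebra
is not new. The bound $k-1$ for locally linearly dependent operators is due to Bre\v{s}ar and
\v{S}emrl \cite{BS} (see also \cite{MS}), and perturbing a vector of maximal rank is the
standard device in that subject. The gain of one more dimension for systems of
quadrics appears in projective differential geometry; see the Bertini type lemma of
Landsberg \cite[Section~10]{L}.

The second result is \cite[Theorem~1.2]{BKNP}.

\begin{theorem}\label{main2}
Let $F_n=(F_{1,n},\ldots,F_{k,n})$, $n\ge1$, be vectors of the form {\rm(\ref{F})}, where both the
coefficients and the Gaussian array may depend on $n$. If the laws of $F_n$ converge weakly,
then their limit is the law of $\eta+F$, where $F$ has the form {\rm(\ref{F})} and $\eta$ is a
centered, possibly degenerate, Gaussian vector independent of $F$.
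\end{theorem}

The case $k=1$ goes back to Sevastyanov \cite{S61} and Arcones \cite{A99}; Nourdin and
Poly \cite{NP} treat it by means of characteristic functions. For general $k$, the proof
in \cite{BKNP} diagonalizes each component separately and cuts each series at a slowly
growing index. It then applies the Lindeberg theorem to the tails and the Peccati--Tudor
theorem \cite{PT} to obtain a joint limit, and reassembles the pieces by an approximation
argument. Herry, Malicet and Poly \cite{HMP} and Assaad \cite{As} have since described
the limits in every degree. Their arguments also split off an asymptotically Gaussian part
and rely on \cite{PT}.

In our proof the random variables are not split at all. If $A_{1,n},\ldots,A_{k,n}$ are the
operators of the $k$ forms, we diagonalize
$$
S_n=A_{1,n}^2+\cdots+A_{k,n}^2 .
$$
In the resulting coordinates all $k$ operators converge in operator norm along a
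subsequence, and one can pass to the limit in the explicit formula for the
characteristic function. Neither a central limit theorem nor the equivalence of moments on
Wiener chaos is needed. The tools have precedents: this choice of basis is the one made in the
multilinear singular value decomposition \cite{DDV}, compactness of bounded sets of tensors
modulo the orthogonal group is proved in general form by Regts and Schrijver
\cite{RS}, and a spectral procedure for extracting the non-Gaussian part is used
in~\cite{As}.

Section~\ref{Sec2} sets up the notation and proves Theorem~\ref{main1}.
Section~\ref{Sec3} proves Theorem~\ref{main2} and needs from Section~\ref{Sec2} only
the preliminaries that precede Lemma~\ref{density}.

\section{Quadratic mappings with linearly dependent gradients}\label{Sec2}

We begin with the usual description of (\ref{F}) by operators. Let $H$ be the closed
linear span of the $g_{i,j}$ in $L^2$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$.
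It is a separable infinite-dimensional Hilbert space, and orthonormal vectors in $H$ are
independent $N(0,1)$ variables. We write $\|A\|$ for the operator norm, $\|A\|_2$ for the
Hilbert--Schmidt norm, and $u\otimes u$ for the operator $x\mapsto(u,x)u$. Given an
orthonormal basis $\{e_p\}$, let $P_m$ be the orthogonal projection onto the span of
$e_1,\ldots,e_m$.

For a symmetric Hilbert--Schmidt operator $A$ on $H$ set
\begin{equation}\label{Q}
Q(A)=\sum_{p,q=1}^\infty (Ae_p,e_q)\,(e_pe_q-\delta_{pq}).
\end{equation}
The series converges in $L^2$, and $\E[Q(A)^2]=2\|A\|_2^2$. Since
$Q(u\otimes u)=u^2-|u|^2$, linearity and continuity give
\begin{equation}\label{diag}
Q\Bigl(\sum_j\lambda_j\,u_j\otimes u_j\Bigr)=\sum_j\lambda_j(u_j^2-1)
\end{equation}
for orthonormal $u_j$ and square summable $\lambda_j$. By the spectral theorem, $Q$ therefore
does not depend on the basis, and the vectors of the form (\ref{F}) are exactly the vectors
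$$
F=(Q(A_1),\ldots,Q(A_k))
$$
with symmetric Hilbert--Schmidt operators $A_i$. For $t\in\R^k$ we put
$A(t)=t_1A_1+\cdots+t_kA_k$, so that $t_1F_1+\cdots+t_kF_k=Q(A(t))$.

The first lemma is a form of the familiar Jacobian criterion; see \cite{K} for quantitative
versions. Here and in the next lemma we use that a linearly independent finite family of vectors
stays independent under small perturbations.

\begin{lemma}\label{density}
If $A_1x,\ldots,A_kx$ are linearly independent for at least one $x\in H$, then $F$ has a density.
\end{lemma}

\begin{proof}
Since $P_mA_iP_mx\to A_ix$, we can fix $m$ such that the vectors $B_ix$, where
$B_i=P_mA_iP_m$, are linearly independent. Identify $P_mH$ with $\R^m$ and replace $x$ by $P_mx$.
By (\ref{Q}) we have $F=f(e_1,\ldots,e_m)$, where
$$
f_i(y)=(B_iy,y)+2(v_i,y)+c_i,\qquad y\in\R^m,
$$
and the random coefficients $v_i\in\R^m$, $c_i\in\R$ depend only on $e_{m+1},e_{m+2},\ldots$.

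Fix any values of these coefficients. The gradients $\nabla f_i(y)=2(B_iy+v_i)$ are linearly
independent at $y=sx$ for large $s$, so their Gram determinant is a nonzero polynomial in~$y$.
Its zero set is Lebesgue null. Near any other point, by the implicit function theorem, $f$ is a
diffeomorphism followed by a coordinate projection onto $\R^k$. Hence $f^{-1}(N)$ is null for
every Borel null set $N\subset\R^k$. The vector $(e_1,\ldots,e_m)$ has a density and is
independent of the coefficients, so ${\rm P}(F\in N)=0$ by Fubini's theorem.
\end{proof}

\begin{lemma}\label{rank}
Let $k\ge2$. If $A_1x,\ldots,A_kx$ are linearly dependent for every $x\in H$, then $A(a)$ has
rank at most $k-2$ for some nonzero $a\in\R^k$.
\end{lemma}

\begin{proof}
We may assume that $A_1\ne0$. Let $V_x$ be the span of $A_1x,\ldots,A_kx$, and let $r\le k-1$ be
the maximum of $\dim V_x$. The maximum is attained on a nonempty open set, and a nonzero
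quadratic form cannot vanish on such a set. So we can fix $x$ with $\dim V_x=r$ and $(A_1x,x)\ne0$.
After renumbering $A_2,\ldots,A_k$, the vectors $A_1x,\ldots,A_rx$ form a basis of~$V_x$.

Choose $a\ne0$ such that $D=A(a)$ satisfies $Dx=0$. For $y\in H$ and $\varepsilon\ne0$, the $r+1$ vectors
$$
A_1(x+\varepsilon y),\ \ldots,\ A_r(x+\varepsilon y),\qquad Dy=\varepsilon^{-1}D(x+\varepsilon y)
$$
lie in $V_{x+\varepsilon y}$, so they are linearly dependent. Letting $\varepsilon\to0$, we get
$Dy\in V_x$. By symmetry, $(Dy,x)=(y,Dx)=0$. Thus the range of $D$ lies in $V_x\cap x^\perp$.
This subspace of $V_x$ does not contain $A_1x$, so its dimension is at most $r-1\le k-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{density}, the vectors $A_1x,\ldots,A_kx$ are linearly dependent for every $x$.
If $k=1$, this means that $A_1=0$, so $F_1=0$. If $k\ge2$, Lemma~\ref{rank} and the spectral
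theorem give $a\ne0$ and orthonormal $\eta_1,\ldots,\eta_{k-1}\in H$ such that
$A(a)=\sum_{j=1}^{k-1}b_j\,\eta_j\otimes\eta_j$ with $b_{k-1}=0$. Now apply (\ref{diag}).
\end{proof}

\begin{remark}
The same arguments prove \cite[Theorem~2.2]{BKNP}, where the Hilbert--Schmidt operators $A_i$
need not be symmetric. If the $A_ix$ are always linearly dependent, take any $x$ with
$\dim V_x=r$ in the proof of Lemma~\ref{rank} and stop at $Dy\in V_x$; this gives a
combination of rank at most $k-1$. Otherwise the $A_ix$ are independent for some $m$ and some
$x\in P_mH$. Given $e_{m+1},e_{m+2},\ldots$, the $H$-valued random vectors
$\sum_pe_p(\omega)A_ie_p$ take the form $A_iy+v_i$ with $y$ standard Gaussian in $\R^m$. Their Gram
determinant is again a nonzero polynomial in $y$, so they are almost surely linearly independent.
\end{remark}

\begin{example}\label{sharp}
Let $d\in\{1,2,4,8\}$ and identify $\R^d$ with the real numbers, complex numbers, quaternions
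or octonions. For independent standard Gaussian vectors $u,v$ in $\R^d$ consider the following
variant of the Hopf map:
$$
F=(|u|^2-d,\ |v|^2-d,\ uv)\in\R^k,\qquad k=d+2 .
$$
For $d=1$ this is the example in \cite{BKNP}. Since $|uv|^2=|u|^2|v|^2$, the vector $F$ has no
density. A nontrivial linear combination of its components corresponds to a form
$\alpha|u|^2+\beta|v|^2+(c,uv)$. The matrix of this form has diagonal blocks $\alpha I$ and
$\beta I$, and its off-diagonal blocks are invertible if $c\ne0$, because $v\mapsto uv$ is onto for
$u\ne0$. So some $d\times d$ block is invertible, and the rank is at least $d=k-2$. As $Q$ is
injective, fewer than $k-2$ squares do not suffice.
\end{example}

\section{Limits in law of vectors in the second Wiener chaos}\label{Sec3}

We need two classical facts about a symmetric Hilbert--Schmidt operator $A$. Let
$\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ be its positive eigenvalues, counted with multiplicity and
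followed by zeros if there are finitely many, and put $\lambda_{-j}(A)=-\lambda_j(-A)$. Below, $j$ runs
over the nonzero integers. Since $\sum_j\lambda_j(A)^2=\|A\|_2^2$, we have
$\lambda_j(A)^2\le\|A\|_2^2/|j|$.

The first fact is Weyl's inequality: for any two such operators,
\begin{equation}\label{weyl}
|\lambda_j(A)-\lambda_j(B)|\le\|A-B\| .
\end{equation}
It is immediate from the minimax formula
$\lambda_j(A)=\inf_L\sup\{(Ax,x)\colon x\in L,\ |x|\le1\}$, where $j\ge1$ and $L$ runs over
the closed subspaces of codimension $j-1$.

The second fact is the formula
$$
\varphi(A):=\E\bigl[e^{\ii Q(A)}\bigr]=\prod_je^{-\ii\lambda_j(A)}\bigl(1-2\ii\lambda_j(A)\bigr)^{-1/2},
$$
which follows from (\ref{diag}) and the characteristic function of the $\chi^2$ law. Taking
absolute values, we get
\begin{equation}\label{modulus}
|\varphi(A)|^{-4}=\prod_j\bigl(1+4\lambda_j(A)^2\bigr)\ge4\|A\|_2^2 .
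\end{equation}
We can also write the formula as
\begin{equation}\label{cf}
\varphi(A)=\exp\Bigl(-\|A\|_2^2+\sum_jh(\lambda_j(A))\Bigr),
\qquad h(s)=s^2-\ii s-\tfrac12\log(1-2\ii s).
\end{equation}
Here $h(0)=0$ and $h'(s)=-4\ii s^2/(1-2\ii s)$, so $|h(s)|\le\frac43|s|^3$ for all real $s$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $F_{i,n}=Q(A_{i,n})$ and $A_n(t)=\sum_it_iA_{i,n}$. By assumption
$\varphi(A_n(t))\to\Phi(t)$ for all $t\in\R^k$, where $\Phi$ is the characteristic function of the
limit law. Since $\Phi$ does not vanish near the origin, (\ref{modulus}) applied at small nonzero
points $t$ of the coordinate axes gives
$$
M:=\sup_n\sum_{i=1}^k\|A_{i,n}\|_2^2<\infty .
$$

\smallskip
\noindent{\it Choice of coordinates.}
The operator $S_n=\sum_iA_{i,n}^2$ is nonnegative and has trace at most $M$, so
$\lambda_m(S_n)\le M/m$. Let $e_{1,n},e_{2,n},\ldots$ be orthonormal eigenvectors corresponding to
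$\lambda_1(S_n),\lambda_2(S_n),\ldots$. Then
\begin{equation}\label{key}
|A_{i,n}x|^2\le(S_nx,x)\le\frac Mm\,|x|^2\qquad\mbox{whenever }x\perp e_{1,n},\ldots,e_{m,n}.
\end{equation}
In particular, the symmetric operators $A_{i,n}$ vanish on the vectors orthogonal to all the
$e_{p,n}$. So if we complete these eigenvectors to a basis, the expansions (\ref{Q}) of the $F_{i,n}$
involve only the independent $N(0,1)$ variables $e_{1,n},e_{2,n},\ldots$. The law of $F_n$ thus
depends only on the matrices of the $A_{i,n}$ in this system, and we may assume that
$e_{p,n}=e_p$ for all $n$, where $\{e_p\}$ is a fixed orthonormal basis of a fixed space~$H$.

Now (\ref{key}) says that $A_{i,n}(I-P_m)$, and hence its adjoint $(I-P_m)A_{i,n}$, has norm at most
$\sqrt{M/m}$. Therefore
$$
\|A_{i,n}-P_mA_{i,n}P_m\|\le2\sqrt{M/m}\qquad\mbox{for all }i,n,m .
$$
For fixed $m$ the operators $P_mA_{i,n}P_m$ form a bounded set in a finite-dimensional space.
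Hence the family $\{A_{i,n}\}$ is totally bounded in operator norm. Passing to a subsequence, we
may assume that $\|A_{i,n}-A_i\|\to0$ for some symmetric operators $A_1,\ldots,A_k$, and that the
$k^2$ bounded sequences $\tr(A_{i,n}A_{l,n})$ converge.

\smallskip
\noindent{\it Passage to the limit.}
Fatou's lemma, applied to the matrix entries, shows that the $A_i$ are Hilbert--Schmidt and that
the quadratic form
$$
q(t)=\lim_{n\to\infty}\|A_n(t)\|_2^2-\|A(t)\|_2^2,\qquad t\in\R^k,
$$
is nonnegative. Fix $t$. By (\ref{weyl}), $\lambda_j(A_n(t))\to\lambda_j(A(t))$ for every $j$.
Since $\|A_n(t)\|_2^2\le M|t|^2$, we also have the summable bound
$$
|h(\lambda_j(A_n(t)))|\le\tfrac43M^{3/2}|t|^3\,|j|^{-3/2}.
$$
Dominated convergence in (\ref{cf}) yields
$$
\Phi(t)=\lim_{n\to\infty}\varphi(A_n(t))=e^{-q(t)}\varphi(A(t)).
$$
The right-hand side is the characteristic function of $\eta+F$, where $F=(Q(A_1),\ldots,Q(A_k))$
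and $\eta$ is an independent centered Gaussian vector with $\E[(t,\eta)^2]=2q(t)$.
\end{proof}

The proof also explains where the Gaussian summand comes from. The eigenvalues are uniformly
of order at most $|j|^{-1/2}$, which controls the sum of their cubes but not the sum of their squares.
The variance of $(t,\eta)$ is twice the part of the latter sum that is lost in the limit.

\end{document}
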